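\documentclass[english,12pt,a4paper]{smfart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{smfthm}
\usepackage[headings]{fullpage}
\usepackage{amssymb}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathfrak{m}}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\bigO}{\mathrm{O}}
\newcommand{\afont}{\mathbf{A}}
\newcommand{\bfont}{\mathbf{B}}
\newcommand{\efont}{\mathbf{E}}
\newcommand{\pfont}{\mathbf{P}}
\newcommand{\ebar}{\overline{\mathbf{E}}}
\newcommand{\et}{\widetilde{\mathbf{E}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
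\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dpar}[1]{(\!( #1 )\!)}
\newcommand{\dcroc}[1]{[\![ #1 ]\!]}

\title{Lifting the field of norms in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K_\infty/K$ be a totally ramified $p$-adic Lie extension of a $p$-adic field, whose Galois group $\Gamma$ has dimension $d \geq 1$. We prove that the action of $\Gamma$ on the field of norms always lifts to characteristic $0$, together with the Frobenius map, if the Cohen ring is replaced with a regular local ring of series in $d$ variables. Every such extension therefore has a theory of $(\varphi,\Gamma)$-modules over a noetherian ring. We also prove that no other arithmetically profinite Galois extension has a lift of this kind, and we determine the least possible number of variables.
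\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $K$ be a finite extension of $\Qp$, with residue field $k$ of cardinality $q$. Let $K_\infty/K$ be an infinite Galois extension that is totally ramified and arithmetically profinite, and let $\Gamma$ be its Galois group. The last condition is automatic if $\Gamma$ is a $p$-adic Lie group. The group $\Gamma$ acts on the field of norms $\efont_K = k\dpar{t}$. Fontaine's theory of $(\phi,\Gamma)$-modules \cite{F90} rests on the fact that, for the cyclotomic extension, this action and the Frobenius map lift to commuting operators on a Cohen ring of $\efont_K$. In order to extend the theory to other towers, Berger asked in \cite{B14} for which $K_\infty/K$ such a lift exists. The Cohen ring that he considers is the $p$-adic completion $\afont_K$ of $\OO_E\dcroc{T_1}[1/T_1]$, where $E$ is a finite extension of $\Qp$ with residue field $k$.

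A lift to $\afont_K$ need not exist \cite{Yuan}. In this paper, we show that the obstruction disappears when a few formal variables are added. We say that the action of $\Gamma$ is \emph{liftable in $n$ variables} if, for some $E$, it lifts to the ring
\[ R = \afont_K \dcroc{T_2,\dots,T_n} \]
and commutes there with a lift $\phi_q$ of the $q$-th power map of $R/\MM_E R$. The ring $R$ is a complete regular local ring of dimension $n$ with residue field $\efont_K$, and Berger's question is the case $n=1$.

\begin{enonce*}{Theorem A}
If $\Gamma$ is a $p$-adic Lie group of dimension $d$, then the action of $\Gamma$ is liftable in $d$ variables, with $E = W(k)[1/p](p^{1/d})$. The category of \'etale $(\phi_q,\Gamma)$-modules over the resulting ring $R$ is equivalent to the category of free $\OO_E$-linear representations of $G_K$.
\end{enonce*}

There is no hypothesis on the group $\Gamma$, and $K_\infty$ need not be cut out by a de Rham representation. To prove theorem A, we attach to $K_\infty/K$ a one-dimensional formal group $F$ of height $d$ over $\efont_K$, with an action of $G_K$. Let $\cD$ be the division algebra $\Qp \otimes \End(F)^{G_K}$. Our second result is a converse of theorem A, which also gives the exact number of variables.

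\begin{enonce*}{Theorem B}
The action of $\Gamma$ is liftable in $n$ variables if and only if $\Gamma$ is a $p$-adic Lie group and $n \geq \dim(\Gamma) / [L:\Qp]$, where $L$ is a maximal subfield of $\cD$.
\end{enonce*}

When the number of variables is minimal, $R$ is a subring of the ring of periods $W_E(\et)^{H_K}$ (corollary \ref{inject}). The bound of theorem A is attained in every dimension: an extension $K(\mu_{p^\infty}, a_1^{1/p^\infty},\dots,a_m^{1/p^\infty})$ of dimension $d$ requires exactly $d$ variables (proposition \ref{kummer}).

Let us recall what was known. Lifts in one variable exist for Lubin-Tate extensions (see \cite{KR09}, and \cite{CD15} for a canonical construction of Cohen rings). Berger \cite{B14} proved that a lift with $\phi_q(T_1) \in \OO_E\dcroc{T_1}$ forces $\Gamma$ to be abelian, and Poyeton \cite{P22} related these lifts to relative Lubin-Tate groups. For odd $p$, Wei \cite{Wei} constructed an overconvergent lift for the anticyclotomic extension of $\mathbf{Q}_{p^2}$, and Yuan \cite{Yuan} proved that $\Qp(\mu_{p^\infty},p^{1/p^\infty})$ has no lift in one variable. Yuan expects the same over every $K$, and this is the case $d=2$ of proposition \ref{kummer}.

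The closest earlier result to theorem A is due to Kiyohara \cite{Kiy}, who already works over complete regular local rings. He constructs a theory of $(\phi,\Gamma)$-modules for the torsion tower of a one-dimensional formal $\OO_E$-module over an unramified extension of $E$. In relative height $>1$ his operator $\phi$ is not a lift of Frobenius, and his residue field is in general not the field of norms. Rings in several variables had been used for Lubin-Tate extensions in \cite{B13}.

The formal group $F$ is constructed in \S\ref{fgsec}. Sen's theorem implies that the elements of $\Gamma$ close to $1$ commute to very high order on $\efont_K$, and we show by interpolation that they act like the translations of a formal group. Sen's theorem is applied to the field of norms in a related way in \cite{BR}. In \S\ref{conssec}, we embed $F$ into a power of a Lubin-Tate group, thicken $\efont_K$ accordingly, and obtain $R$ as the ring of invariants of a Tate module acting on a ring of Witt vectors. This step rests on the rigidity of perfect rings, as does the theory of the universal cover of a $p$-divisible group \cite{SW13}. Theorem B is proved in \S\ref{logsec} and \S\ref{numsec}, using a version of the logarithm of \cite{L94} and \cite{B14} that applies to an arbitrary Frobenius lift. We do not prove anything about overconvergence.

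\section{Lifts in several variables}\label{defsec}

Let $\efont$ be a separable closure of $\efont_K = k\dpar{t}$, let $\ebar$ be the perfection of $\efont$, and let $\et$ be the completion of $\ebar$. We normalize the valuation by $\val(t)=1$. By \S 3 of \cite{W83}, the group $G_K$ acts continuously on these fields by isometries, and $H_K = \Gal(\overline{K}/K_\infty)$ is identified with $\Gal(\efont/\efont_K)$. If $\gamma$ belongs to $\Gamma$ or to $G_K$, let
\[ z(\gamma) = \gamma(t)-t \quad\text{and}\quad v(\gamma) = \val(z(\gamma)), \]
so that $\val(z(\beta)-z(\gamma)) = v(\beta^{-1}\gamma)$. Let $B(r) = \{ \gamma \in \Gamma : v(\gamma) \geq r\}$. By corollary 3.3.4 of \cite{W83}, we have $B(\psi(u)+1) = \Gamma^u$, where $\Gamma^u$ is the upper ramification filtration and $\psi(u) = \int_0^u [\Gamma:\Gamma^y]\,dy$. The $B(r)$ therefore form a basis of open normal subgroups of $\Gamma$, they are pro-$p$ groups for $r \geq 2$, and
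\begin{equation}\label{apf}
\int_1^\infty \frac{dr}{[\Gamma:B(r)]} = +\infty.
\end{equation}
We write $a \asymp b$ if $a/b$ is bounded above and below by positive constants.

\begin{lemm}\label{sen}
If $\Gamma$ is a $p$-adic Lie group of dimension $d$, then there exist $c>0$ and $r_0 \geq 1$ such that
\begin{enumerate}
\item $[B(r):B(r')] \geq c\,r'/r$ if $r_0 \leq r \leq r'$;
\item $\val(z(\beta\gamma)-z(\gamma\beta)) \geq c\,v(\beta)v(\gamma)$ if $\beta,\gamma \in B(r_0)$;
\item $v(\gamma^{p^m}) \asymp p^{dm} v(\gamma)$, uniformly for $m \geq 0$ and $\gamma \in B(r_0) \setminus \{1\}$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $\Gamma_0$ be an open uniform subgroup and let $\Gamma_m = \Gamma_0^{p^m}$. Sen's theorem \cite{S72} says that $\Gamma^{me+a} \subset \Gamma_m \subset \Gamma^{me-a}$ for some constant $a$, where $e$ is the ramification index of $K/\Qp$. Hence $\psi(u) \asymp p^{du/e}$ for $u \geq 1$, and $v(\gamma) \asymp p^{dm}$ for $\gamma \in \Gamma_m \setminus \Gamma_{m+1}$. The lemma follows, because $[\Gamma_m:\Gamma_{m+1}]=p^d$, the commutators of $\Gamma_m$ with $\Gamma_{m'}$ lie in $\Gamma_{m+m'}$, and the $p$-th power map sends $\Gamma_m \setminus \Gamma_{m+1}$ to $\Gamma_{m+1} \setminus \Gamma_{m+2}$.
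\end{proof}

Let $E$ be a finite extension of $\Qp$ with residue field $k$ and uniformizer $\varpi$, and let $R = \afont_K\dcroc{T_2,\dots,T_n}$. We identify the residue field of $R$ with $\efont_K$ by $T_1 \mapsto t$. We give $R$ the weak topology, that is the product of the weak topologies on the coefficients.

\begin{defi}\label{deflift}
A \emph{lift in $n$ variables} consists of a field $E$ as above, an $\OO_E$-algebra endomorphism $\phi_q$ of $R$ such that $\phi_q(f) \equiv f^q \bmod \varpi$, and an action of $\Gamma$ on $R$ by $\OO_E$-algebra automorphisms that commutes with $\phi_q$ and induces the natural action on $\efont_K$. The lift is \emph{continuous} if the map $\Gamma \times R \to R$ is continuous.
\end{defi}

The lifts that we construct are continuous, and our necessary conditions apply to all lifts. We often use the following uniqueness statement.

\begin{lemm}\label{unique}
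Let $A$ be a ring, and let $\varpi \in A$ (possibly zero) divide $p$. Assume that $A/\varpi$ is generated by its $p$-th powers and by the images of $a_1,\dots,a_n \in A$. Let $f,g : A \to A'$ be ring homomorphisms that agree on $\varpi$ and on the $a_i$. If $f \equiv g$ modulo an ideal $J$ such that $f(\varpi) \in J$ and $\bigcap_j J^j = 0$, then $f=g$.
\end{lemm}

\begin{proof}
If $f \equiv g \bmod J^j$ with $j \geq 1$, then $f-g : A \to J^j/J^{j+1}$ is a derivation. It vanishes on $\varpi A$, on the $p$-th powers and on the $a_i$, and is therefore zero.
\end{proof}

For example, if $P_1 \in R$ lifts a nonzero element of $t k\dcroc{t}$ and $P_2,\dots,P_n \in \MM_R$, then the substitution $f(P_1,\dots,P_n)$ converges for $f \in R$, and is continuous in $f$ and in the $P_i$. By lemma \ref{unique}, $\phi_q$ and the elements of $\Gamma$ are such substitutions. For $n=1$, definition \ref{deflift} is therefore that of \cite{B14}.

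If $A$ is a perfect $k$-algebra, let $W_E(A) = \OO_E \otimes_{W(k)} W(A)$. Its elements are the sums $\sum_{i \geq 0} \varpi^i [a_i]$, and we call the $a_i$ their digits. Recall the \emph{rigidity} of this ring: if $A'$ is an $\OO_E$-algebra in which $\varpi$ is nilpotent, then every $k$-algebra map $A \to A'/\varpi$ lifts uniquely to an $\OO_E$-algebra map $W_E(A) \to A'$.

\section{The formal group of the field of norms}\label{fgsec}

We start with some constructions for which $\Gamma$ need not be a Lie group. By Hensel's lemma and lemma \ref{unique}, there is a unique homomorphism $\tau_x : \efont \to \efont\dcroc{x}$ that is the identity modulo $x$ and sends $t$ to $t+x$. We also write $a(t+x)$ for $\tau_x(a)$. If $A$ is a perfect ring, let $A\dcroc{x^{1/p^\infty}}$ be the $x$-adic completion of $A[x^{1/p^\infty}]$. Let $\pfont = \ebar\dcroc{x^{1/p^\infty}}$. The map $\tau_x$ extends to $\ebar \to \pfont$. We have $\tau_x(a)=a$ if and only if $a \in \overline{k}$, since any other $a$ is of the form $b^{p^m}$ with $m \in \mathbf{Z}$, $b \in \efont$ and $db/dt \neq 0$.

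For $\sigma$ in $G_K$ or in $\Gamma$, let
\[ U_\sigma(x) = \tau_x(\sigma(t)) - t = \sum_{i \geq 0} u_i(\sigma) x^i \in k\dcroc{t}\dcroc{x}. \]
We have $u_0 = z$ and $U_{\beta\gamma} = U_\gamma \circ U_\beta$, and in particular $z(\beta\gamma) = U_\gamma(z(\beta))$. Let $h_\sigma(x) = U_\sigma(x)-z(\sigma)$. We make $G_K$ act on $\pfont$ by its action on the coefficients and by $\sigma(x) = h_\sigma(x)$. The map $\tau_x$ is then $G_K$-equivariant.

The following device turns asymptotic statements near $1 \in \Gamma$ into exact identities. A \emph{scale} is a sequence of positive real numbers $r_\nu \to +\infty$, together with a nonprincipal ultrafilter on the set of indices. Given a scale and a sequence $a=(a_\nu)$ in $\ebar$, let $\val_\Omega(a)$ be the limit of $\val(a_\nu)/r_\nu$ along the ultrafilter. The sequences with $\val_\Omega > -\infty$, modulo those with $\val_\Omega = +\infty$, form a perfect valued field. Let $\Omega$ be its completion. The constant sequences make $\ebar$ into a \emph{trivially valued} subfield of $\Omega$. Every element of $\pfont$ can therefore be evaluated at any $y \in \MM_\Omega$, and this evaluation is injective if $y \neq 0$.

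Let $\cG$ be the group of sequences $g=(g_\nu)$ in $G_K$ such that $g_\nu \to 1$ and such that $z(g) = (z(g_\nu))_\nu$ belongs to $\MM_\Omega$. Note that every sequence that tends to $1$ in $\Gamma$ lifts to one that tends to $1$ in $G_K$. Both $\cG$ and $G_K$ act on $\Omega$ by isometries, and $G_K$ normalizes $\cG$. We define $u_i(g) \in \OO_\Omega$ and $U_g, h_g \in \OO_\Omega\dcroc{x}$ coefficient by coefficient. We still have $U_{gg'} = U_{g'} \circ U_g$.

\begin{lemm}\label{taylor}
If $g \in \cG$ and $a \in \ebar$, then $g(a) = a(t+z(g))$ in $\Omega$.
\end{lemm}

\begin{proof}
If $a \in k\dcroc{t}$, this is Taylor's formula, and the case $a \in \efont_K$ follows. If $a \in \efont$, then by applying $g$ to the minimal polynomial of $a$ over $\efont_K$, we get $g(a) = a'(t+z(g))$ for some conjugate $a'$ of $a$. Hence $g_\nu(a) \to a'$ along the ultrafilter, and $a'=a$ because $g_\nu \to 1$. We conclude by taking $p$-th roots.
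\end{proof}

Let $\cC$ be the smallest perfect $\ebar$-algebra of functions $G_K \to \ebar$ that contains the $u_i$ and the functions $\sigma \mapsto \sigma(a)$ for $a \in \ebar$. Its elements are continuous. The action of $G_K$ on $\pfont$ is given by a single homomorphism $\pfont \to \cC\dcroc{x^{1/p^\infty}}$. If $g \in \cG$, then $f \mapsto f(g) = (f(g_\nu))_\nu$ is a homomorphism $\cC \to \OO_\Omega$. By composition, we get a map
\[ g_* : \pfont \to \OO_\Omega\dcroc{x^{1/p^\infty}}, \]
which sends $x$ to $h_g(x)$ and, by lemma \ref{taylor}, sends $a \in \ebar$ to $a(t+z(g))$.

\begin{lemm}\label{finind}
If a subgroup of finite index of $G_K$ is the set of common zeroes of a family of elements $f \in \cC$, then it is open, and $f(g)=0$ for all these $f$ and all $g \in \cG$.
\end{lemm}

\begin{proof}
The subgroup is closed and of finite index, so it is open. It then contains $g_\nu$ for all large $\nu$.
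\end{proof}

For the rest of this section, $\Gamma$ is a $p$-adic Lie group of dimension $d$. The next lemma recovers the coefficients of a power series from its values on an orbit of $\Gamma$. The factor $\log(V/r)$ is essential for what follows.

\begin{lemm}\label{interp}
Take $r_0 \leq r \leq V$ and $i \geq 0$. There exist a finite set $\Sigma \subset B(r)$ and elements $\{b_\beta\}_{\beta \in \Sigma}$ of $\efont_K$, with $\val(b_\beta) \geq -iV$, such that for all $f = \sum_j f_j x^j \in k\dcroc{t}\dcroc{x}$,
\[ \val \Big( f_i - \sum_{\beta \in \Sigma} b_\beta f(z(\beta)) \Big) \geq (c \log(V/r) - i) \cdot V. \]
\end{lemm}

\begin{proof}
Let $\Sigma$ be a set of representatives of $B(r)/B(V)$ that contains $1$, and let $s = \sum_{\beta \in \Sigma \setminus \{1\}} v(\beta)$. By (1) of lemma \ref{sen},
\[ s \geq \int_r^V \big( [B(y):B(V)]-1 \big)\, dy \geq cV\log(V/r) - V. \]
Let $Q(x) = \prod_{\beta \in \Sigma} (x-z(\beta))$ and $Q_\beta(x) = Q(x)/(x-z(\beta))$. We use the Gauss valuation for which $x$ has valuation $V$. The polynomial $Q$ has valuation $s+V$, and each $Q_\beta$ has valuation $\geq s$. Since $v$ is constant on each nontrivial coset of $B(V)$, we have $\val(Q_\beta(z(\beta))) = s$. The Lagrange polynomial $L_\beta = Q_\beta/Q_\beta(z(\beta))$ thus has valuation $\geq 0$. Its coefficient $b_\beta$ of $x^i$ therefore satisfies $\val(b_\beta) \geq -iV$. By Weierstrass division, $f - \sum_\beta f(z(\beta)) L_\beta$ belongs to $Q \cdot k\dcroc{t}\dcroc{x}$, so its coefficient of $x^i$ has valuation $\geq s+V-iV$.
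\end{proof}

\begin{prop}\label{expand}
There is a power series $F(x,y) \in \efont_K\dcroc{x,y}$ such that $U_g(x) = F(x,z(g))$ for every scale and every $g \in \cG$.
\end{prop}

\begin{proof}
Fix $i \geq 0$. We look for $F_i(y) = \sum_j F_{ij} y^j$ such that $u_i(g) = F_i(z(g))$. Let $V$ run through the large powers of $2$, and write $a_V \gg V$ if $a_V/V \to +\infty$. Apply lemma \ref{interp} with $r = \sqrt{V}$, and let
\[ P_V(y) = \sum_{\beta \in \Sigma} b_\beta U_\beta(y) = \sum_{j \geq 0} P_{V,j}\, y^j \in t^{-iV} k\dcroc{t}\dcroc{y}. \]
Take $\gamma \in B(V)$. The lemma, applied to $f=U_\gamma$, says that $u_i(\gamma) - \sum_\beta b_\beta z(\beta\gamma)$ has valuation $\gg V$. On the other hand $P_V(z(\gamma)) = \sum_\beta b_\beta z(\gamma\beta)$, and $z(\beta\gamma)-z(\gamma\beta)$ has valuation $\geq cV^{3/2}$ by (2) of lemma \ref{sen}. Hence
\begin{equation}\label{approx}
\val \big( u_i(\gamma) - P_V(z(\gamma)) \big) \gg V, \quad\text{uniformly for $\gamma \in B(V)$.}
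\end{equation}

The series $f = t^{2iV}(P_{2V}-P_V)$ has integral coefficients, and by \eqref{approx} its values at the $z(\gamma)$, for $\gamma \in B(2V)$, have valuation $\gg V$. Fix $j \geq 0$ and $A \geq 2$, and apply lemma \ref{interp} to $f$, with $(2V,AV,j)$ in place of $(r,V,i)$. We get
\[ \liminf_{V \to \infty} \frac{\val(P_{2V,j}-P_{V,j})}{V} \geq (c\log(A/2)-j) \cdot A - 2i. \]
Since $A$ is arbitrary, $\val(P_{2V,j}-P_{V,j}) \gg V$. The sequence $P_{V,j}$ therefore has a limit $F_{ij} \in \efont_K$, and $\val(P_{V,j}-F_{ij}) \gg V$.

Now take $g \in \cG$, and $\eta>0$ such that $2\eta < \val_\Omega(z(g))$. Let $V_\nu$ be the power of $2$ such that $\eta r_\nu \leq V_\nu < 2\eta r_\nu$. The set of $\nu$ such that $v(g_\nu) \geq V_\nu$ belongs to the ultrafilter. By \eqref{approx} and the estimates on the $P_{V,j}$, we have for all $N \geq i$
\[ \val_\Omega \Big( u_i(g) - \sum_{j<N} F_{ij} z(g)^j \Big) \geq 2\eta(N-i). \]
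Hence $u_i(g) = F_i(z(g))$, and we can take $F(x,y) = \sum_i F_i(y) x^i$.
\end{proof}

\begin{theo}\label{formal}
The series $F$ is a commutative formal group law of height $d$. If $\sigma \in G_K$, then $h_\sigma$ is an isomorphism from $F$ to the law $F^\sigma$ obtained by applying $\sigma$ to the coefficients of $F$.
\end{theo}

\begin{proof}
By (3) of lemma \ref{sen}, the set $z(\cG)$ contains a sequence of nonzero elements that tends to $0$. A power series over $\OO_\Omega$ that vanishes whenever its variables are in $z(\cG)$ is therefore zero.

We have $z(gg') = U_{g'}(z(g)) = F(z(g),z(g'))$, so $F$ is associative and has $0$ as neutral element. It is commutative because $z(gg')=z(g'g)$ by (2) of lemma \ref{sen}. If $F$ has height $h \leq \infty$, then $z(g^{p^m}) = [p^m]_F(z(g))$ has valuation $p^{hm}\val_\Omega(z(g))$, so $h=d$ by (3) of lemma \ref{sen}. Finally, $\sigma(z(\sigma^{-1}g\sigma)) = g\sigma(t)-\sigma(t) = h_\sigma(z(g))$. Applying this to $g$, $g'$ and $gg'$ gives $h_\sigma(F(z(g),z(g'))) = F^\sigma(h_\sigma(z(g)),h_\sigma(z(g')))$.
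\end{proof}

Homomorphisms of formal groups are always taken over $\efont$. We use the following facts (proposition 1.7 of \cite{D74}). If $L$ is a finite extension of $\Qp$, then all formal $\OO_L$-modules of a given height $n<\infty$ over a separably closed field of characteristic $p$ are isomorphic. Their endomorphism ring is the maximal order of a central division algebra of dimension $n^2$ over $L$.

By theorem \ref{formal}, $G_K$ acts on the ring $\End(F)$ by $a \mapsto h_\sigma^{-1} \circ a^\sigma \circ h_\sigma$, and we let $\cD = \Qp \otimes_{\Zp} \End(F)^{G_K}$. If $G$ is a formal group law of height $d$ over $k$, then $\Hom(F,G)$ is a $G_K$-stable subset of $\pfont$, on which $\sigma(w) = w^\sigma \circ h_\sigma$.

\begin{prop}\label{invar}
If $w \in \Hom(F,G)$, then $\sigma \mapsto \sigma(w)$ is continuous for the $x$-adic topology. If $\tau_y w$ denotes the series obtained by applying $\tau_y$ to the coefficients of $w$, then
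\begin{equation}\label{winv}
(\tau_y w)(F(x,y)-y) = w(x).
\end{equation}
\end{prop}

\begin{proof}
The $\Zp$-module $\Hom(F,G)$ is finitely generated, so its image modulo $x^N$ is finite. By lemma \ref{finind}, the stabilizer of $w \bmod x^N$ is open, and $g_*(w) \equiv w \bmod x^N$ for all $g \in \cG$. This holds for all $N$, so \eqref{winv} is true at $y=z(g)$. It is enough to take one $g$ such that $z(g) \neq 0$.
\end{proof}

\section{Construction of the lift}\label{conssec}

We now prove the following theorem. The first assertion of theorem A is the case $L=\Qp$ and $L'=\Qp(p^{1/d})$.

\begin{theo}\label{exist}
Assume that $\Gamma$ is a $p$-adic Lie group of dimension $d$. Let $L \supset \Qp$ be a subfield of $\cD$, let $n = d/[L:\Qp]$, and let $L'$ be a totally ramified extension of $L$ of degree $n$. There is a continuous lift in $n$ variables, with $E = L' \cdot W(k)[1/p]$.
\end{theo}

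The ring $\OO_L$ acts on $F$ by endomorphisms that are fixed by $H_K$, and hence defined over $\efont_K$. The map $a \mapsto a'(0)$ embeds the residue field $k_L$ into $\efont_K$, and therefore into $k$. It makes $F$ into a formal $\OO_L$-module of height $n$. Let $\OO_E = \OO_{L'} \otimes_{W(k_L)} W(k)$, and let $\varpi$ be a uniformizer of $L'$. Let $\cL$ be a Lubin-Tate group for $(L',\varpi)$, let $G$ be its reduction, and denote the addition in both by $\oplus$. If $\pi = \varpi^{[k:k_L]}$, then $[\pi](X) \equiv X^q \bmod \varpi$.

The group $G$ is also a formal $\OO_L$-module of height $n$. Hence $M = \Hom_{\OO_L}(F,G)$ is a free $\OO_{L'}$-module of rank $n$, and it has a basis $w_1,\dots,w_n$ in which $w_1$ is an isomorphism. We can write $w_i = e_i \circ w_1$, where $e_i$ is an endomorphism of $G$ and is therefore defined over $\overline{k}$. The group $G_K$ acts $\OO_{L'}$-linearly on $M$. This action is continuous by proposition \ref{invar}, since the $x$-adic and $\varpi$-adic topologies agree on the compact module $M$.

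Write $\sigma(w_i) = \bigoplus_j [m_{ji}(\sigma)](w_j)$. Let $Z=(Z_1,\dots,Z_n)$ be the coordinates on $\cL^n$, and make $G_K$ act on $\OO_E\dcroc{Z}$ by the same formula, $\sigma(Z_i) = \bigoplus_j [m_{ji}(\sigma)](Z_j)$. This action respects the group law of $\cL^n$. Let $G_K$ act diagonally on $\efont\dcroc{Z}$ and on $\efont\dcroc{x,Z}$, let $w=(w_1,\dots,w_n)$, and let
\[ S = \{ f \in \efont\dcroc{Z} \text{ such that } (\tau_x f)(Z) = f(Z \oplus w(x)) \}. \]
Both sides of this equation are equivariant ring homomorphisms in $f$, so $S$ is a $G_K$-stable subring of $\efont\dcroc{Z}$. Let $\overline{R} = S^{H_K}$. This is the thickening of $\efont_K$ that we are going to lift.

\begin{lemm}\label{thick}
The ring $S$ is local, and $f \mapsto f(0)$ identifies its residue field with $\efont$. There are elements $T_1,\dots,T_n$ of $\overline{R}$, and an $H_K$-equivariant section $\efont \to S$ sending $t$ to $T_1$, such that $S = \efont\dcroc{T_2,\dots,T_n}$. The elements $T_1-t,T_2,\dots,T_n$ generate the maximal ideal of $\efont\dcroc{Z}$.
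\end{lemm}

\begin{proof}
Let $y_1 = w_1^{-1}(Z_1)$, and $y_i = Z_i \ominus e_i(Z_1)$ for $i \geq 2$. We have $\efont\dcroc{Z} = \efont\dcroc{y_1,\dots,y_n}$, and $y_2,\dots,y_n \in S$. By \eqref{winv}, we have $(\tau_x w_1)^{-1}(Z_1) = F(y_1,x)-x$, so that
\[ \tau_x(t+y_1) = t+F(y_1,x) = t + w_1^{-1}(Z_1 \oplus w_1(x)). \]
Hence $t+y_1 \in S$. By lemma \ref{unique}, $a(t+y_1) \in S$ for all $a \in \efont$. The map $S \to \efont\dcroc{Z_2,\dots,Z_n}$ that sets $Z_1=0$ is therefore surjective. If $f \in S$ is in its kernel, then $f((0,Z_2,\dots,Z_n) \oplus w(x)) = 0$. This is an invertible change of variables, so $f=0$. Thus $S = \efont\dcroc{y_2,\dots,y_n}$, where $\efont$ is embedded by $a \mapsto a(t+y_1)$, and $S/\MM_S^j$ injects into $\efont\dcroc{Z}/(Z)^j$.

In particular, $H_K$ acts on $S/\MM_S^j$ with open stabilizers. By Hilbert's theorem 90, each $\MM_S^j/\MM_S^{j+1}$ has an invariant $\efont$-basis and has trivial $H^1$. We can therefore lift $t$ to some $T_1 \in \overline{R}$, and lift an invariant basis of $\MM_S/\MM_S^2$ to $T_2,\dots,T_n \in \overline{R}$. By Taylor's formula, there is a section $\efont \to S$ that sends $t$ to $T_1$. It is unique by lemma \ref{unique}, and hence $H_K$-equivariant. The last assertion holds because $T_1-t \equiv y_1 \bmod \MM_S$.
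\end{proof}

We thus have $\overline{R} = k\dpar{T_1}\dcroc{T_2,\dots,T_n}$, and $\Gamma$ acts on this ring, inducing the natural action on the residue field. The elements of $S$ that are fixed by an open subgroup of $H_K$ form the local ring $S_0 = \efont \otimes_{\efont_K} \overline{R}$, which has $T_1,\dots,T_n$ as a $p$-basis. Let $S_\infty$ be its perfection.

Let $\cT_m = \OO_E\dcroc{Z}/([\pi^m](Z_1),\dots,[\pi^m](Z_n))$ be the Hopf algebra of $\cL^n[\pi^m]$. Let $\cT = \varinjlim_m \cT_m$, the transition maps being $Z_i \mapsto [\pi](Z_i)$. This is the Hopf algebra of the Tate module of $\cL^n$. It is flat over $\OO_E$, and it has an action of $G_K$. The endomorphism $[\pi]$ of $\cL^n$ induces an endomorphism $\phi_q$ of $\cT$ that lifts the $q$-th power map.

\begin{lemm}\label{torsor}
There is a $G_K$-equivariant coaction $\mu : S_\infty \to S_\infty \otimes_k \cT/\varpi$ that makes $\mathrm{Spec}(S_\infty)$ into a torsor over $\mathrm{Spec}(S_0)$.
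\end{lemm}

\begin{proof}
If $f \in S$, then the coefficients of $f(Z \oplus Z')$, viewed as a series in $Z'$, belong to $S$, because $G$ is commutative and defined over $k$. Reducing modulo the $(Z'_i)^{q^m}$ gives an equivariant coaction $\mu_m : S \to S \otimes_k \cT_m/\varpi$. It preserves $S_0$, since $H_K$ acts on $\cT_m/\varpi$ through a finite quotient. It is linear over the $q^m$-th powers, so it induces a map
\[ S_0 \otimes_{S_0^{q^m}} S_0 \to S_0 \otimes_k \cT_m/\varpi, \qquad a \otimes b \mapsto a\mu_m(b). \]
By the last assertion of lemma \ref{thick}, the elements $\mu_m(T_i)-T_i$ generate the augmentation ideal of the target, which is nilpotent. The map is therefore surjective. Both sides are free of rank $q^{mn}$ over $S_0$, so it is an isomorphism.

We have $\mu_{m+1}(f^q) = \mu_m(f)^q$, so we can pass to the limit along the $q$-th power maps. This gives $\mu$, and an isomorphism $S_\infty \otimes_{S_0} S_\infty \to S_\infty \otimes_k \cT/\varpi$. Finally, $S_\infty$ is free over $S_0$, and hence faithfully flat.
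\end{proof}

\begin{proof}[Proof of theorem \ref{exist}]
Let $W_j = W_E(S_\infty)/\varpi^j$. By rigidity, $\mu$ lifts uniquely to an $\OO_E$-algebra map
\[ \mu : W_j \to W_j \otimes_{\OO_E} \cT. \]
Again by rigidity, an identity between $\OO_E$-algebra maps out of $W_j$ can be checked modulo $\varpi$. Hence $\mu$ is a coaction, it is $G_K$-equivariant, and $\mu \circ \phi_q = (\phi_q \otimes \phi_q) \circ \mu$.

Let $C_j^\bullet = W_j \otimes \cT^{\otimes \bullet}$ be the standard complex of this comodule, and let $N_j = H^0(C_j^\bullet) = \{ f \in W_j : \mu(f) = f \otimes 1\}$. The ring $N_j$ is stable under $G_K$ and $\phi_q$. By lemma \ref{torsor}, $C_1^\bullet$ is isomorphic to the \v{C}ech complex of the faithfully flat map $S_0 \to S_\infty$. Hence $N_1 = S_0$ and $H^1(C_1^\bullet)=0$. Since $\cT$ is flat, multiplication by $\varpi^j$ gives an exact sequence $0 \to C_1^\bullet \to C_{j+1}^\bullet \to C_j^\bullet \to 0$. We get an exact sequence
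\[ 0 \to S_0 \to N_{j+1} \to N_j \to 0. \]
These are discrete $H_K$-modules, and $H^1(H_K,S_0)=0$ because $S_0$ is a direct sum of copies of $\efont$. The maps $N_{j+1}^{H_K} \to N_j^{H_K}$ are therefore surjective.

Let $R = \varprojlim_j N_j^{H_K}$. This is a closed $\OO_E$-subalgebra of $W_E(S_\infty)$ that surjects onto $\overline{R}$. If $\varpi f \in R$ then $f \in R$, by the flatness of $\cT$, and hence $R/\varpi = \overline{R}$. The ring $R$ has commuting actions of $\phi_q$ and $\Gamma$, which lift the $q$-th power map and the action of $\Gamma$ on $\overline{R}$. Since $\afont_K$ is formally smooth over $\OO_E$, the inclusion $k\dpar{T_1} \subset \overline{R}$ lifts to a map $\afont_K \to R$. By lifting $T_2,\dots,T_n$, we get a map $\afont_K\dcroc{T_2,\dots,T_n} \to R$. It is an isomorphism modulo $\varpi$, and hence an isomorphism. This is the required lift.

It remains to check continuity. Since $\Gamma$ acts by substitutions, it is enough to show for all $i$ and $j$ that $\delta_i = \gamma(T_i)-T_i$ tends to $0$ in $R/\varpi^j$ when $\gamma \to 1$.

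Take first $j=1$. If $p^m \geq l$, then the injection $\overline{R}/\MM_{\overline{R}}^l \to \efont\dcroc{Z}/(Z)^l$ is linear over the complete field $\efont_K^{p^m}$, over which its source is finite dimensional. It is therefore a homeomorphism onto its image. The action of $G_K$ on the target is continuous, which settles this case.

Now assume the result for $j$, and write $\phi_q(T_i) = T_i^q + \varpi f_i$. The element
\[ \phi_q(\delta_i) = (\gamma(T_i)^q - T_i^q) + \varpi(\gamma(f_i)-f_i) \]
tends to $0$ in $R/\varpi^{j+1}$. Write $\delta_i = \delta' + \varpi^j \delta''$, where $\delta' \to 0$ in $R/\varpi^{j+1}$. Then $\varpi^j\phi_q(\delta'') \to 0$ in $R/\varpi^{j+1}$, so that $(\delta'')^q$, and hence $\delta''$, tends to $0$ in $\overline{R}$. This proves the result for $j+1$.
\end{proof}

\section{The category of $(\phi,\Gamma)$-modules}\label{pgmsec}

Let $R$ be a continuous lift. An \emph{\'etale $(\phi_q,\Gamma)$-module} over $R$ is a free $R$-module $D$ of finite rank, with a semilinear map $\phi_q$ whose image generates $D$, and a continuous semilinear action of $\Gamma$ that commutes with $\phi_q$.

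The finite extensions of $\efont_K$ in $\efont$ correspond to finite \'etale local $R$-algebras. Let $R^{\ur}$ be the $\varpi$-adic completion of the union of these algebras. The $q$-th power map of $\efont$ and the action of $G_K$ on $\efont$ determine commuting extensions of $\phi_q$ and of the action of $G_K$ to $R^{\ur}$. The following result completes the proof of theorem A.

\begin{theo}\label{equiv}
The functors $V \mapsto (R^{\ur} \otimes_{\OO_E} V)^{H_K}$ and $D \mapsto (R^{\ur} \otimes_R D)^{\phi_q=1}$ are quasi-inverse equivalences between the continuous representations of $G_K$ on free $\OO_E$-modules of finite rank and the \'etale $(\phi_q,\Gamma)$-modules over $R$.
\end{theo}

\begin{proof}
The argument is Fontaine's (\S A.1.2 and \S A.3.4 of \cite{F90}). The ring $R^{\ur}/\varpi$ is a strictly henselian domain, on which $\phi_q$ is the $q$-th power map. Hence $(R^{\ur})^{\phi_q=1} = \OO_E$. Over $R^{\ur}/\varpi$, the equation $A\phi_q(X)=X$ in invertible matrices and the equation $f^q-f=b$ define finite \'etale covers, and therefore have solutions. By successive approximation, $R^{\ur} \otimes_R D$ has a basis fixed by $\phi_q$.

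In the other direction, Galois descent over the local rings $R/\varpi^j$ shows that $(R^{\ur})^{H_K} = R$, and that $R^{\ur} \otimes_{\OO_E} V$ has a basis fixed by $H_K$. In both cases, we get an isomorphism $R^{\ur} \otimes_R D = R^{\ur} \otimes_{\OO_E} V$ that is compatible with $\phi_q$ and $G_K$.

Modulo $\varpi^j$, this isomorphism is defined over a $G_K$-stable finite \'etale $R$-algebra $R'$. The action of $G_K$ on $R'$ is continuous, since a simple root of a polynomial depends continuously on the coefficients. Hence the action of $\Gamma$ on $D$ is continuous if and only if that of $G_K$ on $V$ is continuous.
\end{proof}

\section{The logarithms of a lift}\label{logsec}

In this section, $R$ is any lift in $n$ variables, and we do not assume that $\Gamma$ is a Lie group. Our goal is the following theorem.

\begin{theo}\label{islie}
If the action of $\Gamma$ is liftable in $n$ variables for some $n$, then $\Gamma$ is a $p$-adic Lie group.
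\end{theo}

The $\varpi$-adic completion of $\varinjlim_{\phi_q} R$ is the ring $W_E(\cdot)$ of the perfection of $R/\varpi$. By projecting to the residue field, we get an $\OO_E$-algebra map $\iota : R \to W_E(\ebar)$ that commutes with $\phi_q$ and $G_K$. Let $\bfont$ be the field $W_E(\ebar)[1/p]$.

Let $A$ be a perfect $\ebar$-algebra, complete for a valuation $\val_A \geq 0$. For $s>0$, the formula
\[ \Big\| \sum_i \varpi^i[a_i] \Big\|_s = \max_i \, |\varpi|^i p^{-s \cdot \val_A(a_i)} \]
defines a multiplicative norm on $W_E(A)[1/p]$ (\S 1.4 of \cite{FF}). It is nonincreasing in $s$, and $\|\phi_q(f)\|_s = \|f\|_{qs}$. Let $\cB(A)$ be the completion for this family of norms. We give $\pfont$ the $x$-adic valuation, so that $G_K$ acts on $\cB(\pfont)$ by isometries.

Take $f \in \cB(\pfont)$, and elements $y,y'$ of $A$ of positive valuation. We write $f(y) \in \cB(A)$ for the image of $f$ under the $\ebar$-linear map $x \mapsto y$. If $y \neq 0$, then $\|f(y)\|_s = \|f\|_{s \cdot \val_A(y)}$. We write $f(y,y')$ for the image of $f$ under the map that sends $a \in \ebar$ to $a(t+y)$ and $x$ to $y'-y$.

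If $a \in \bfont$, let $\Delta a = \tau_x(a)-a \in W_E(\pfont)[1/p]$. Its digits have positive valuation, so that $\|\Delta a\|_s \to 0$ when $s \to \infty$. If $f \in R$, we write $\Delta f$ for $\Delta\iota(f)$. Let $\partial_i = \partial/\partial T_i$ and $\eps(s) = \max_i \|\Delta T_i\|_s$. The $\Delta T_i$ belong to the ideal $(\varpi,[x])$ and $\Delta T_1 \neq 0$, so that $0<\eps(s)<1$.

\begin{lemm}\label{decay}
If $f \in R$, then $\|\Delta f\|_s \leq \eps(s)$ and $\|\Delta f - \sum_i \iota(\partial_i f)\Delta T_i\|_s \leq \eps(s)^2$. In addition, there exists $c_1>0$ such that $c_1\eps(s) \leq \eps(qs) \leq |\varpi|\eps(s)$ for all large $s$.
\end{lemm}

\begin{proof}
Lemma \ref{unique}, with $J=(\varpi,[x])$, gives Taylor's formula
\[ \tau_x(\iota(f)) = \sum_{I \in \mathbf{N}^n} \iota(\partial^I f / I!) \cdot (\Delta T)^I, \]
which implies the first two inequalities. Since $\phi_q(T_i) \equiv T_i^q \bmod \varpi$ and $\Delta$ commutes with $\phi_q$, we get $\eps(qs) \leq \max(\eps(s)^q,|\varpi|\eps(s))$. Hence $\eps(s) \to 0$, and the upper bound follows.

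The ring $R$ is finite over $\phi_q(R)$, and $\bfont$ has characteristic $0$. The element $\iota(T_i)$ is therefore a simple root of a polynomial $P(X) = \sum_l \iota(\phi_q(f_l))X^l$ with $f_l \in R$. Applying $\tau_x$ to $P(\iota(T_i))=0$ gives
\[ |P'(\iota(T_i))| \cdot \|\Delta T_i\|_s \leq \max(\eps(s)^2,\eps(qs)), \]
which implies the lower bound.
\end{proof}

Let $N$ be the quotient of $\bigoplus_i \bfont \cdot dT_i$ by the span of the $df = \sum_i \iota(\partial_i f)dT_i$ for $f \in \ker(\iota)$. It has commuting semilinear actions of $\phi_q$ and $G_K$, given by $\phi_q(df) = d\phi_q(f)$ and $\sigma(df) = d\sigma(f)$.

\begin{prop}\label{logs}
There exist a finite unramified extension $E' \subset \bfont$ of $E$ and a nonzero $E'$-subspace $\cV$ of $\cB(\pfont)$, stable under $\phi_q$ and $G_K$, such that $\dim_{E'}\cV \leq \dim_{\bfont} N \leq n$ and such that every $\lambda \in \cV$ satisfies
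\begin{equation}\label{cocycle}
\lambda(y') = \lambda(y) + \lambda(y,y')
\end{equation}
for all $A$, $y$ and $y'$ as above.
\end{prop}

\begin{proof}
If $\omega \in N$ is represented by $\sum_i a_i dT_i$, let $\langle\omega\rangle = \sum_i a_i \Delta T_i$. Say that $f \in \cB(\pfont)$ is negligible if $\|f\|_s/\eps(s)^2$ is bounded. By lemma \ref{decay}, the map $\omega \mapsto \langle\omega\rangle$ is well defined modulo negligible elements, and sends $df$ to $\Delta f$. It therefore commutes with $\phi_q$ and $G_K$ modulo negligible elements.

By the Fitting decomposition and the Dieudonn\'e-Manin theorem, there exist a power $\Phi = \phi_q^m$ and a basis $\{\omega_i\}$ of $N$ such that $\Phi(\omega_i) = \alpha_i\omega_i$, where each $\alpha_i$ is either $0$ or a power of $\varpi$. The $dT_j$ are linear combinations of the $\omega_i$, so that
\begin{equation}\label{compar}
\max_i \|\langle\omega_i\rangle\|_s \asymp \eps(s) \quad\text{when $s \to \infty$.}
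\end{equation}
Let $\theta = \limsup_{j} \eps(q^{mj}s)^{1/j}$. This number does not depend on $s$ since $\eps$ is monotonic, and $0<\theta<1$ by lemma \ref{decay}. Choose $\theta_1$, different from all the $|\alpha_i|$, such that $\theta^2<\theta_1<\theta$.

Suppose that $\Phi(\omega) = \alpha\omega$ where $\alpha$ is one of the $\alpha_i$, and let $b_j = \Phi^j\langle\omega\rangle$. For each norm $\|\cdot\|_s$, we have $b_{j+1} = \alpha b_j + \bigO(\theta_1^j)$. If $|\alpha|<\theta_1$, this implies that $b_j = \bigO(\theta_1^j)$. If $|\alpha|>\theta_1$, it implies that the limit
\[ \lambda_\omega = \lim_{j \to \infty} \alpha^{-j}\Phi^j\langle\omega\rangle \]
exists in $\cB(\pfont)$, and that $b_j = \alpha^j\lambda_\omega + \bigO(\theta_1^j)$. This limit is unchanged if we add a negligible element to $\langle\omega\rangle$.

We now compare with \eqref{compar}. Since $\theta_1<\theta$, for each $s$ some $\|\lambda_{\omega_i}\|_s$ is nonzero, and the largest $|\alpha_i|$ for which this happens is equal to $\theta$. Moreover, $\eps(q^{mj}s) = \bigO(\theta^j)$. Let $\alpha$ be the power of $\varpi$ such that $|\alpha|=\theta$, let $E' = \bfont^{\Phi=1}$, and let $\cV$ be the set of the $\lambda_\omega$ for $\omega \in N^{\Phi=\alpha}$. The space $\cV$ is nonzero. The map $\omega \mapsto \lambda_\omega$ is $E'$-linear and commutes with $\phi_q$ and $G_K$, and $\dim_{E'}N^{\Phi=\alpha} \leq \dim_{\bfont}N$.

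Finally, lemma \ref{unique} implies that the map defining $f(y,y')$ sends $a(t+x)$ to $a(t+y')$. Hence
\[ \langle\omega\rangle(y,y') - \langle\omega\rangle(y') + \langle\omega\rangle(y) = \sum_i (\Delta a_i)(y) \cdot \big( (\Delta T_i)(y') - (\Delta T_i)(y) \big). \]
Apply $\alpha^{-j}\Phi^j$ to this equation. The sequence $\Phi^j(\Delta a_i)$ tends to $0$ and $\alpha^{-j}\Phi^j(\Delta T_i)$ is bounded, so we get \eqref{cocycle} in the limit.
\end{proof}

\begin{prop}\label{logadd}
If $\lambda \in \cV$, then the map $\sigma \mapsto \sigma(\lambda)$ from $G_K$ to $\cB(\pfont)$ is continuous. For every scale, every $g \in \cG$, every complete perfect extension $\Omega'$ of $\Omega$ and every $y \in \MM_{\Omega'}$, we have
\[ \lambda(U_g(y)) = \lambda(y) + \lambda(z(g)). \]
\end{prop}

\begin{proof}
Fix $s>0$ and $\eta>0$. The group $G_K$ acts by isometries on $\cV$, which is finite dimensional over $\Qp$. The $\sigma$ such that $\|\sigma(\lambda)-\lambda\|_s \leq \eta$ therefore form a subgroup of finite index. Choose $f \in W_E(\pfont)[1/p]$ such that $\|\lambda-f\|_s \leq \eta$. The subgroup is also defined by $\|\sigma(f)-f\|_s \leq \eta$, that is by the vanishing of certain coefficients of the digits of $\sigma(f)-f$. These coefficients are elements of $\cC$, as we see by applying $W_E(\cdot)$ to the map $\pfont \to \cC\dcroc{x^{1/p^\infty}}$. By lemma \ref{finind}, the subgroup is open, which proves the first assertion, and the same coefficients of $g_*(f)-f$ vanish.

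We can assume that $y \neq 0$. Let $s' = s/\val_{\Omega'}(y)$. Setting $x=y$ in $g_*(f)-f$ gives
\[ \| f(z(g),U_g(y)) - f(y) \|_{s'} \leq \eta. \]
Since $y$ divides $U_g(y)-z(g)$, the same inequality holds with $\lambda$ in place of $f$. As $s$ and $\eta$ are arbitrary, $\lambda(z(g),U_g(y)) = \lambda(y)$, and we conclude by \eqref{cocycle}.
\end{proof}

\begin{proof}[Proof of theorem \ref{islie}]
Take $\lambda \neq 0$ in $\cV$. By proposition \ref{logadd}, the map $g \mapsto \lambda(z(g))$ is a homomorphism from $\cG$ to a $\Qp$-vector space, and its kernel is $\{g : z(g)=0\}$. This holds for every scale, and it has two consequences.
\begin{itemize}
\item[(a)] There exists $C>1$ such that $v(\gamma^p) \leq Cv(\gamma)$ for all $\gamma$ close to $1$. Otherwise, there is a sequence $\gamma_\nu \to 1$ with $v(\gamma_\nu^p)/v(\gamma_\nu) \to \infty$. For the scale $r_\nu = v(\gamma_\nu)$, it gives $g \in \cG$ such that $z(g) \neq 0$ and $z(g^p)=0$.
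\item[(b)] The group $B(r)/B(C^3r)$ is abelian for all large $r$. Otherwise, a sequence of counterexamples $r_\nu \to \infty$ is a scale for which some commutator $g$ in $\cG$ satisfies $\val_\Omega(z(g)) \leq C^3$.
\end{itemize}
From now on $r$ is large. If $r \leq r' \leq C^3r$, let $m(r,r')$ be the minimal number of generators of the abelian $p$-group $B(r)/B(r')$. It is also the dimension of the $p$-torsion subgroup. If $r' \geq Cr$, then by (a) this subgroup is contained in $B(r'/C)/B(r')$, so that $m(r,r') = m(r'/C,r')$. Call this last number $m(r')$.

If $r' \leq r'' \leq Cr'$, then $m(r') \leq m(r'/C,r'') = m(r'')$, so the function $m$ is nondecreasing. We have $[B(r/C):B(r)] \geq p^{m(r)}$. If $p^{m(r)}$ were $>C$ for some $r$, then the integral \eqref{apf} would converge. The function $m$ is therefore bounded, and eventually constant.

The surjection $B(r)/B(C^3r) \to B(r)/B(Cr)$ then preserves the number of generators, so its kernel consists of $p$-th powers. Using this for $r$ and for $Cr$, we get $B(C^2r) \subset H \cdot B(C^3r)$, where $H$ is the closed subgroup generated by the $p^2$-th powers of the elements of $B(r)$. Applying this inclusion with $Cr, C^2r, \dots$ in place of $r$ gives $B(C^2r) \subset H$. The Frattini subgroup of the pro-$p$ group $B(r)$ is therefore open, so $B(r)$ is finitely generated. By (b) we have $[B(r),B(r)] \subset H$, so $B(r)$ is powerful. A group with an open subgroup that is a finitely generated powerful pro-$p$ group is a $p$-adic Lie group (Lazard's theorem, see theorem 8.1 of \cite{DDMS}).
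\end{proof}

\section{The number of variables}\label{numsec}

A lift in $n$ variables gives one in $n+1$ variables, by letting $\Gamma$ fix $T_{n+1}$ and setting $\phi_q(T_{n+1}) = T_{n+1}^q$. Given theorems \ref{exist} and \ref{islie}, theorem B therefore follows from the next result. We keep the notation of \S\ref{logsec}, and $\Gamma$ is now a $p$-adic Lie group of dimension $d$.

\begin{theo}\label{lower}
If $R$ is a lift in $n$ variables and $L$ is a maximal subfield of $\cD$, then $n \geq \dim_{\bfont}N \geq d/[L:\Qp]$.
\end{theo}

Let $G$ be a formal group law over $\mathbf{F}_p$ such that $[p](X) = X^{p^d}$. Its endomorphisms are defined over $\mathbf{F}_{p^d}$, and $D = \Qp \otimes \End(G)$ is a central division algebra of dimension $d^2$ over $\Qp$. Fix an isomorphism $w : F \to G$, and use it to view $\cD$ as a subalgebra of $D$. If $\sigma \in G_K$, we can write $\sigma(w) = \rho(\sigma) \circ w$ with $\rho(\sigma) \in \OO_D^\times$. The map $\rho$ is continuous by proposition \ref{invar}. The definitions give $\rho(\sigma\sigma') = \rho(\sigma')^\sigma\rho(\sigma)$ and
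\begin{equation}\label{commutant}
\cD = \{ b \in D \text{ such that } b^\sigma\rho(\sigma) = \rho(\sigma)b \text{ for all $\sigma \in G_K$} \}.
\end{equation}

We have $\pfont = \ebar\dcroc{w^{1/p^\infty}}$. Every element of $\cB(\pfont)$ can therefore be written in a unique way as $\sum_u a_u[w]^u$, with $u \in \mathbf{Z}[1/p]_{\geq 0}$ and $a_u \in \bfont$, and its norm $\|\cdot\|_s$ is $\max_u |a_u|p^{-su}$. Let $\breve{E} = W_E(\overline{k})[1/p]$.

\begin{lemm}\label{const}
If $\lambda = \sum_u a_u[w]^u \in \cV$, then $a_u \in \breve{E}$ for all $u$. In addition, $\lambda(F(y,y')) = \lambda(y)+\lambda(y')$ for all $y,y' \in \pfont$ of positive valuation.
\end{lemm}

\begin{proof}
When $\sigma \to 1$, we have $\sigma(\lambda) \to \lambda$ by proposition \ref{logadd}, and $\sigma(w) \to w$ by proposition \ref{invar}. Hence $\sum_u (\sigma(a_u)-a_u)[w]^u \to 0$, and $|\sigma(a_u)-a_u| \to 0$. Each digit $a$ of $a_u$ is thus fixed by an open subgroup of $G_K$. By lemma \ref{taylor}, we get $\tau_x(a)=a$, so that $a \in \overline{k}$.

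Take $g \in \cG$ such that $z(g) \neq 0$. Let $\Omega'$ be the completed perfection of $\Omega(X)$, for the Gauss valuation in which $X$ has the same valuation as $z(g)$. Propositions \ref{expand} and \ref{logadd} give $\lambda(F(X,z(g))) = \lambda(X)+\lambda(z(g))$. Let $A$ be the completed perfection of $\ebar\dcroc{x_1,x_2}$, valued by the total order. The map $A \to \OO_{\Omega'}$ that sends $(x_1,x_2)$ to $(X,z(g))$ multiplies the valuation by a constant, so $\cB(A) \to \cB(\OO_{\Omega'})$ is injective. Hence $\lambda(F(x_1,x_2)) = \lambda(x_1)+\lambda(x_2)$ in $\cB(A)$, and we can specialize this identity.
\end{proof}

\begin{proof}[Proof of theorem \ref{lower}]
Let $\mathcal{W}$ be the $\breve{E}$-vector space of all the elements of $\cB(\pfont)$ that have the two properties of lemma \ref{const}. If $\lambda = \sum_u a_u[w]^u \in \mathcal{W}$ and $b \in \End(G)$, let $\lambda \cdot b = \sum_u a_u[b \circ w]^u$. This element of $\mathcal{W}$ is additive in $b$ by the second property, and it is bounded in $b$, so it is $\Zp$-linear in $b$. Hence $\mathcal{W}$ is a right module over $D \otimes_{\Qp} \breve{E}$. Let $\cV' \subset \mathcal{W}$ be the $\breve{E}$-span of $\cV$. It is nonzero, it has dimension $\leq \dim_{\bfont}N$, and it is stable under $\phi_q$ and $G_K$.

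Let $\Pi \in D$ be the endomorphism $X^q$. Suppose that $\sigma \in G_K$ acts on $\overline{k}$ by $a \mapsto a^{1/q^j}$ for some integer $j \geq 0$, and let $r(\sigma) = \Pi^j\rho(\sigma)$. The map $\sigma\phi_q^j$ is $\breve{E}$-linear and sends $[w]$ to $[r(\sigma) \circ w]$, so it acts on $\mathcal{W}$ by $\lambda \mapsto \lambda \cdot r(\sigma)$. Hence $\cV'$ is a module over $D_1 \otimes_{\Qp} \breve{E}$, where $D_1$ is the subalgebra of $D$ generated by the $r(\sigma)$. If $D_1$ has dimension $a^2$ over its center $Z$, then every nonzero module over $D_1 \otimes_{\Qp} \breve{E}$ has dimension $\geq a$ over $\breve{E}$. Hence $\dim_{\bfont}N \geq a$.

For $\sigma$ as above and $b \in D$, we have $\Pi^jb^\sigma = b\Pi^j$. The condition in \eqref{commutant} thus says that $b$ commutes with $r(\sigma)$. These $\sigma$ are dense in $G_K$, so $\cD$ is the centralizer of $D_1$. By the double centralizer theorem, $\cD$ has center $Z$, and $\dim_{\Qp}D_1 \cdot \dim_{\Qp}\cD = d^2$. Since $\dim_Z\cD = [L:Z]^2$, this gives $a \cdot [L:\Qp] = d$.
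\end{proof}

\begin{coro}\label{inject}
If $R$ is a lift with the least possible number of variables, then the map $\iota : R \to W_E(\et)^{H_K}$ is injective.
\end{coro}

\begin{proof}
Theorems \ref{exist} and \ref{lower} give $\dim_{\bfont}N = n$. This means that $\ker(\iota)$ is stable under the $\partial_i$. Since $R/\ker(\iota)$ has no $\varpi$-torsion, $\ker(\iota)$ is also stable under the $\partial^I/I!$. If it were nonzero, it would contain an element $f$ that is not divisible by $\varpi$. Some $\partial^If/I!$ would then be a unit, which is impossible.
\end{proof}

We finish by showing that the bound of theorem A is attained. Let $\mathfrak{g}$ be the Lie algebra of $\Gamma$, with the adjoint action of $G_K$. The group $G(\MM_{\et})$ is a vector space over $D$. We make $G_K$ act on it by $\sigma * y = \rho(\sigma)^{-1}(\sigma(y))$. By \eqref{commutant}, this action commutes with $\cD$.

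\begin{lemm}\label{period}
There is an injective, $\Qp$-linear and $G_K$-equivariant map $\ell : \mathfrak{g} \to G(\MM_{\et})$.
\end{lemm}

\begin{proof}
Take the scale $r_\nu = p^{d\nu}$. The map $y \mapsto (y^{p^{d\nu}})_\nu$ extends to an isometric embedding $\kappa : \et \to \Omega$, which is $G_K$-equivariant and $\mathbf{F}_{p^d}$-linear. If $a \in \mathfrak{g}$, let $g_a \in \cG$ be a lift of the sequence $\exp(p^\nu a)$, which is defined for large $\nu$. If $a \neq 0$, then the number $\eta = \val_\Omega(z(g_a))$ satisfies $\eta \asymp |a|^{-d}$, by the proof of lemma \ref{sen}.

We claim that $w(z(g_a)) \in \kappa(\et)$. Let $w_m$ be the truncation of $w$ modulo $x^m$, and let $y_\nu = w_m(z(\exp(p^\nu a)))^{p^{-d\nu}}$. We have $w(z(g_a^p)) = w(z(g_a))^{p^d}$, so the limit of $\val(y_{\nu+1}-y_\nu)$ along the ultrafilter is $\geq m\eta$. This holds for every ultrafilter, and $\eta$ is larger than some $\eta_0>0$ that does not depend on the ultrafilter. There is therefore an index $\nu_0$ such that $\val(y_\nu-y_{\nu_0}) \geq m\eta_0$ for all $\nu \geq \nu_0$. Hence $\val_\Omega(w(z(g_a))-\kappa(y_{\nu_0})) \geq m\eta_0$. Since $m$ is arbitrary and $\kappa(\et)$ is closed, the claim follows.

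Define $\ell$ by $\kappa(\ell(a)) = w(z(g_a))$. The Campbell-Hausdorff formula gives $z(g_{a+b}) = z(g_ag_b)$, so $\ell$ is additive. We have $\val(\ell(a)) \asymp |a|^{-d}$, so $\ell$ is injective and continuous, and hence $\Qp$-linear. Finally, the proof of theorem \ref{formal} gives
\[ \sigma(w(z(\sigma^{-1}g\sigma))) = w^\sigma(h_\sigma(z(g))) = \rho(\sigma)(w(z(g))), \]
which says that $\ell$ is equivariant.
\end{proof}

\begin{prop}\label{kummer}
Let $K_\infty = K(\mu_{p^\infty},a_1^{1/p^\infty},\dots,a_m^{1/p^\infty})$ with $a_i \in K^\times$. If $K_\infty/K$ is totally ramified and of dimension $d$, then the action of $\Gamma$ is liftable in $n$ variables if and only if $n \geq d$.
\end{prop}

\begin{proof}
By theorem B, we have to show that $L=\Qp$. The field $\et$ is the tilt of $\mathbf{C}_p$ (\S 4 of \cite{W83}). Let $X$ be the corresponding Fargues-Fontaine curve. We use the following facts from chapters 4 and 8 of \cite{FF}. We have $H^0(X,\OO_X) = \Qp$. The Dieudonn\'e module of $G$ defines a stable vector bundle $\cE$ on $X$, of rank $d$ and degree $1$, and there is a functorial isomorphism $H^0(X,\cE) = G(\MM_{\et})$. By functoriality, the action $*$ comes from a $G_K$-equivariant structure on $\cE$.

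Let $\cE'$ be the saturation of the image of the map $\mathfrak{g} \otimes \OO_X \to \cE$ given by $\ell$, and let $r$ be its rank. It contains a copy of $\OO_X^r$, so $\deg\cE' \geq 0$, with equality only if $\cE' = \OO_X^r$. If $r<d$, then stability forces $\deg\cE'=0$. In this case $\dim H^0(X,\cE') = r$, which contradicts the injectivity of $\ell$. Hence $r=d$, and $G(\MM_{\et})$ embeds equivariantly into $\mathfrak{g} \otimes \Qp(X)$.

Let $\chi$ be the cyclotomic character. The function field $\Qp(X)$ is contained in $\mathrm{Frac}(\bfont_{\mathrm{cris}})^{\phi=1}$, and $\mathrm{Frac}(\bfont_{\mathrm{cris}})^{G_K} = W(k)[1/p]$ (\S 5.1 of \cite{F94}). Since $\phi$ multiplies the period of $\chi$ by $p$, we find that $\Qp(X)^{G_K} = \Qp$, and that $G_K$ does not act by $\chi$ on any nonzero element of $\Qp(X)$.

By Kummer theory, $\mathfrak{g}$ has a subrepresentation $\mathfrak{n} = \Qp(1)^{d-1}$ such that $\mathfrak{g}/\mathfrak{n}$ is trivial. The subspace of $\mathfrak{g} \otimes \Qp(X)$ on which $G_K$ acts by $\chi$ is therefore equal to $\mathfrak{n}$. The corresponding subspace of $G(\MM_{\et})$ is then $\ell(\mathfrak{n})$, and it is stable under $L$. Hence $[L:\Qp]$ divides $d-1$. It also divides $d$, so $L=\Qp$.
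\end{proof}

\begin{rema}
At the other extreme, if $K_\infty/K$ is a Lubin-Tate extension, then $F$ is isomorphic to the reduction of the Lubin-Tate group and we can take $L=K$. Theorem \ref{exist} then gives a lift in one variable with $E=K$, as expected.
\end{rema}

\begin{rema}
Our construction does not control the poles in $T_1$ of the series $\phi_q(T_i)$ and $\gamma(T_i)$. We do not know whether these series can always be made overconvergent by a change of variables.
\end{rema}

\end{document}
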